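\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{`Regression Anytime' with Propagated Residuals:\\ Arbitrary Order and Exact Complexity for Degenerate Fully Nonlinear Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cost of solving fully nonlinear parabolic equations, possibly degenerate and nonconvex, when the solution is smooth and the nonlinearity is merely Lipschitz. We construct an explicit scheme which differentiates a local polynomial regression exactly and passes the regression residuals to a monotone scheme. It attains any prescribed order in the maximum norm, and it still converges to the viscosity solution if smoothness fails. Suppose that the solution has $s$ derivatives in $D$ space variables and $r+1$ derivatives in time, that $s\geq 4r$, and that diffusion acts along finitely many lattice directions. Then accuracy $\epsilon$ costs $O(\epsilon^{-2D/s-1/r})$ operations. We prove that no deterministic algorithm does better, and that randomization cannot remove the factor two in front of the dimension.
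\end{abstract}

\section{Introduction}

Nonlinear pricing problems, stochastic control problems and stochastic games lead to dynamic programming equations. In each time step, conditional expectations are computed and inserted into a nonlinear function. Least-squares Monte Carlo \cite{LS} approximates these expectations by regression. In the `regression later' variant of Glasserman and Yu \cite{GY}, the value function is regressed on basis functions with known conditional expectations, so that the regression is free of noise. Bender and Schweizer \cite{BS} developed this idea into a general method, called RAWBFST. Their basis functions are polynomials attached to the cube which the state occupies at the earlier time (`regression anytime'). They prove that one conditional expectation, with or without derivative weights, can then be approximated at any polynomial rate if the integrand is smooth enough.

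Such a step is meant to be iterated, but the analysis in \cite{BS} does not cover the iteration. For fully nonlinear equations, the propagation of errors is postulated there and tested numerically. Written out for dimension $D$ and polynomial degree $Q$, the resulting calibration predicts a cost of order $\epsilon^{-1-2D/(Q+1)}$ for accuracy $\epsilon$. The obstacle to a proof is familiar from the numerical analysis of Bellman and Isaacs equations. When the diffusion is controlled and may degenerate, the maximum principle is the only general source of stability. A high-order regression has norm larger than one in the maximum norm, and this factor is incurred in every step. Monotone schemes avoid the loss \cite{BaSo}, but the standard ones have order at most two, and for linear advection Godunov's theorem \cite{God} limits them to order one. Two questions therefore arise. Can arbitrarily fast rates survive the full recursion? If so, what is the best possible cost?

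We answer the first question affirmatively for every degenerate parabolic equation with a Lipschitz nonlinearity and a smooth solution. For the second, let the solution have $s$ derivatives in space and $r+1$ derivatives in time. If $s\geq 4r$ and diffusion acts along finitely many lattice directions, we show that the deterministic complexity is of the exact order
\begin{equation}\label{eq:intro}
\epsilon^{-2D/s-1/r}.
\end{equation}
For first-order equations, $s\geq 2r$ suffices. The upper bound counts all arithmetic operations of an explicit scheme. The lower bound counts only evaluations of the nonlinearity and applies to every deterministic algorithm. For $r=1$ and $s=Q+1$, \eqref{eq:intro} is the cost predicted in \cite{BS}. By comparison, the equation $\partial_tu=f(t,x)$ can be solved at cost $\epsilon^{-D/s-1/r}$ by quadrature and interpolation. In the worst case, a Lipschitz nonlinearity thus doubles the dimension.

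The first ingredient of the scheme is to retain the regression residuals. Let $\LL$ be a linear differential operator, $\M$ a monotone discretization with step $h^2$, and $\Pi$ a polynomial regression on cubes of width $h$. We approximate $\LL v$ by
\begin{equation}\label{eq:idea}
\LL\Pi v+\M(v-\Pi v)\;=\;\M v+(\LL-\M)\Pi v .
\end{equation}
The left-hand side shows that the formula is exact on polynomials of high degree. The right-hand side shows that it is stable: for this ratio of scales, $(\LL-\M)\Pi$ is bounded in the maximum norm, uniformly in $h$. The regression therefore costs a factor $1+O(\Delta)$ in a time step of length $\Delta$. Separating scales at the square root of the mesh size is an idea from Tadmor's spectral viscosity method \cite{Tad}, and \eqref{eq:idea} is a form of defect correction \cite{Ste}.

The second ingredient gives high order in time. We sum the Adams--Bashforth method by parts, which turns it into an Euler step for a slightly shifted unknown. The shift is computed from the regression polynomials alone. It is then another bounded perturbation, although the nonlinearity is not differentiable.

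The lower bound has a different source. A solution of height $h^s$ and width $h$ can be produced by a Hamiltonian which vanishes outside a thin tube around the graph of its gradient. An algorithm has to search for this tube in position and in gradient, and this accounts for $2D$ dimensions.

Section \ref{sec:alg} contains the algorithm, the three theorems, and a comparison with earlier work. Section \ref{sec:ill} shows how standard examples fit our setting. Section \ref{sec:block} analyzes the building block \eqref{eq:idea}. The error bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

\subsection*{Notation}
We write $|\cdot|$ for the Euclidean norm, $a_+=\max(a,0)$, and $\nabla^j\phi$ for the array of spatial derivatives of order $j$. The supremum norm is $\|\cdot\|$. It is taken over the grid if its argument is a grid function. For a given cube width $h$, we put $\mathcal N_x=x+[-h,h]^D$, and $|\phi|_x$ denotes the supremum of $|\phi|$ over $\mathcal N_x$, or over the grid nodes in $\mathcal N_x$. The letters $C$ and $c$ denote positive constants which may change from line to line.

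\section{Algorithm, main results, and discussion}\label{sec:alg}

\subsection{Setting of the problem}

Let $A$ be an index set. For $\alpha\in A$, consider the linear operators
$$
\LL^\alpha\phi=\tfrac12\tr\big(\sigma^\alpha(\sigma^\alpha)^\top\nabla^2\phi\big)+b^\alpha\cdot\nabla\phi ,
$$
whose coefficients $\sigma^\alpha\in\R^{D\times D}$ and $b^\alpha\in\R^D$ may depend on $(t,x)$. We write $\LL\phi=(\LL^\alpha\phi)_{\alpha\in A}\in\ell^\infty(A)$. With $t$ denoting time to maturity, our problem is
\begin{equation}\label{eq:pde}
\partial_tu=G(t,x,u,\LL u)\quad\text{on }[0,1]\times\R^D,\qquad u(0,\cdot)=g .
\end{equation}

\begin{ass}\label{ass}
The functions $g$ and $G(\cdot,\cdot,0,0)$ are bounded. There is a constant $\Lambda$ which bounds all entries of $b^\alpha$ and $\sigma^\alpha$ and satisfies
\begin{equation}\label{eq:G}
G(t,x,y,z)-G(t,x,y',z')\leq \Lambda\Big(|y-y'|+\sup_{\alpha\in A}(z^\alpha-z'^\alpha)_+\Big)
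\end{equation}
for all $(t,x)$, $y,y'\in\R$ and $z,z'\in\ell^\infty(A)$.
\end{ass}

Condition \eqref{eq:G} says that $G$ is Lipschitz in $(y,z)$ and nondecreasing in $z$. We require no convexity, differentiability or ellipticity. Section \ref{sec:ill} shows that every Lipschitz degenerate parabolic equation can be written in this form.

Two integers describe the type of the equation. We set $\nu=1$ if all $\sigma^\alpha$ vanish, and $\nu=2$ otherwise. We say that the \emph{lattice condition} holds if
\begin{equation}\label{eq:lattice}
\sigma^\alpha(\sigma^\alpha)^\top=\sum_{e\in E}a^\alpha_e\,ee^\top
\end{equation}
for a finite set $E\subset\Z^D$ and given functions $0\leq a_e^\alpha\leq\Lambda$. This covers first-order equations and diagonally dominant diffusion matrices, however degenerate. We set $\kappa=2$ under the lattice condition, and $\kappa=3$ otherwise.

Fix integers $s\geq 2\nu$ and $r\geq1$. Let $\|u\|_{s,r}$ be the largest supremum norm of the functions
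$$
\nabla^ju\ \ (0\leq j\leq s),\qquad \nabla^j\partial_tu\ \ (0\leq j\leq s-\nu),\qquad \partial_t^ju\ \ (1\leq j\leq r+1).
$$
We call $u$ \emph{smooth} if these derivatives exist and are continuous and bounded. Unless stated otherwise, constants depend only on $D,s,r,\Lambda$ and $E$.

\subsection{The algorithm and its convergence behavior}

The algorithm stores function values on a fine grid and fits polynomials on much larger cubes. It carries two grid functions. The function $v_n$ is advanced by Euler steps, and $y_n$ is the shifted version which approximates the solution. For $r=1$ they coincide.

\begin{alg}\label{alg}
\emph{Input:} $h=1/m$ with $m\in s\N$, and $\Delta=1/N$ with $N\in\N$.
\begin{itemize}
\item Step 1: Grids. The spatial grid is $k\Z^D$ with $k=h^\kappa$. For $0\leq n\leq N$, put
$$
t_n=(n\Delta)^{r+1},\qquad G_n(x,y,z)=(r+1)(n\Delta)^r\,G(t_n,x,y,z).
$$
A subscript $n$ on an operator means that its coefficients are evaluated at $t_n$.

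\item Step 2: Regression. Partition $\R^D$ into the cubes $\Gamma_i=h(i+[0,1)^D)$, $i\in\Z^D$. For $x\in\Gamma_i$ and a grid function $v$, let $\Pi_xv$ be the polynomial of degree at most $s-1$ which is fitted to $v$ by least squares on the nodes $h(i+\{0,\frac1s,\dots,\frac{s-1}s\}^D)$. It is regarded as a polynomial on all of $\R^D$.

\item Step 3: Monotone operators. Let $I$ be multilinear interpolation on the grid, and define
$$
\M^\alpha v(x)=\frac{Iv(x+h^2b^\alpha)-v(x)}{h^2}+\sum_{j}a_j\,\frac{Iv(x+h^2e_j)+Iv(x-h^2e_j)-2v(x)}{2h^4}.
$$
If $\kappa=2$, the pairs $(a_j,e_j)$ are the pairs $(a_e^\alpha,e)$ in \eqref{eq:lattice}, with an empty sum for $\nu=1$. If $\kappa=3$, then $a_j=1$ and the $e_j$ are the columns of $\sigma^\alpha$.

\item Step 4: Time weights. Let $\beta_0,\dots,\beta_{r-1}$ be the Adams--Bashforth weights, determined by $\int_0^1P=\sum_i\beta_iP(-i)$ for all polynomials $P$ of degree less than $r$. Put $\gamma_j=-\sum_{i=j}^{r-1}\beta_i$ for $1\leq j<r$.

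\item Step 5: Recursion. Set $v_0=g$ and $f_j=0$ for $j<0$. For $n=0,1,\dots$ and every node $x$, compute
\begin{align*}
y_n(x)&=v_n(x)+\Delta\sum_{j=1}^{r-1}\gamma_jf_{n-j}(x),\\
z_n(x)&=\LL_n[\Pi_xy_n](x),\\
f_n(x)&=G_n\big(x,y_n(x),z_n(x)\big),\\
v_{n+1}(x)&=v_n(x)+\Delta\,G_n\big(x,\;y_n(x),\;z_n(x)+\M_n[v_n-\Pi_xv_n](x)\big).
\end{align*}
Stop once $y_N$ is known, and return the polynomials $\Pi_xy_N$. The approximation of $u(1,x)$ is $\hat u(x)=(\Pi_xy_N)(x)$.
\end{itemize}
\end{alg}

The scheme has no limiter or filter, and it needs no bound on the derivatives of $u$. The graded time grid makes the zero starting values $f_j$ exact.

\begin{thm}\label{thm:smooth}
Under Assumption \ref{ass}, there are constants $h_0,c_0,C>0$ with the following property. If $h\leq h_0$, $\Delta\leq c_0h^{2\nu}$, and $u$ is a smooth solution of \eqref{eq:pde}, then
$$
\max_{0\leq n\leq N}\|y_n-u(t_n,\cdot)\|\leq C\,\|u\|_{s,r}\,(h^s+\Delta^r).
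$$
Moreover, for $0\leq j\leq s$ and every $x\in\R^D$,
$$
|\nabla^j(\Pi_xy_N)(x)-\nabla^ju(1,x)|\leq C\,\|u\|_{s,r}\,h^{-j}(h^s+\Delta^r).
$$
\end{thm}

In terms of the mesh size $k$, the spatial order is $s/2$ under the lattice condition and $s/3$ in general. The next theorem shows that high order is not bought at the expense of robustness. It compares Algorithm \ref{alg} with the monotone scheme
\begin{equation}\label{eq:mono}
w_0=g,\qquad w_{n+1}(x)=w_n(x)+\Delta\,G_n\big(x,w_n(x),\M_nw_n(x)\big).
\end{equation}

\begin{thm}\label{thm:rough}
Let Assumption \ref{ass} hold, and let $h\leq h_0$ and $\Delta\leq c_0h^{2\nu}$. Let $u$ be any bounded function on $[0,1]\times\R^D$, and put $\omega(h)=\sup_{t,x}|u(t,\cdot)-u(t,x)|_x$. Then
$$
\max_n\|y_n-u(t_n,\cdot)\|\leq C\Big(\max_n\|w_n-u(t_n,\cdot)\|+\omega(h)+h^\nu\Big),
$$
where $C$ may also depend on $\|g\|$ and $\|G(\cdot,\cdot,0,0)\|$.
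\end{thm}

Hence, whenever \eqref{eq:mono} converges uniformly to a uniformly continuous viscosity solution, so does Algorithm \ref{alg}. Conditions for the convergence of monotone schemes are given in \cite{BaSo,DJ}. For first-order equations with Lipschitz solutions, the additional terms are $O(\sqrt k)$, which is the Crandall--Lions rate \cite{CL}.

We now turn to complexity. Let $A$ be finite, and fix the operators $\LL^\alpha$, with coefficients that are $1$-periodic in each space variable. An \emph{input} is a periodic pair $(G,g)$ which satisfies Assumption \ref{ass} with the given $\Lambda$ and for which \eqref{eq:pde} has a smooth solution $u$. This solution is unique by Theorem \ref{thm:smooth}. An \emph{algorithm} evaluates $G$ and $g$ at finitely many arguments, each of which may depend on the earlier answers, and then returns a function $\hat u$. It has \emph{accuracy} $\epsilon$ if
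\begin{equation}\label{eq:acc}
\|\hat u-u(1,\cdot)\|\leq\epsilon\,\|u\|_{s,r}\qquad\text{for every input.}
\end{equation}

\begin{thm}\label{thm:comp}
Let $\epsilon>0$ be sufficiently small.
\begin{itemize}
\item[(i)] For suitable $h$ and $\Delta$, Algorithm \ref{alg} has accuracy $\epsilon$ and uses at most
$$
C\,|A|\;\epsilon^{-\kappa D/s-\max(1/r,\;2\nu/s)}
$$
arithmetic operations and evaluations of the data.
\end{itemize}
Suppose in addition that the $2D$ operators $\pm\partial_{x_1},\dots,\pm\partial_{x_D}$ are among the $\LL^\alpha$, and that $\Lambda\geq D$.
\begin{itemize}
\item[(ii)] Every deterministic algorithm of accuracy $\epsilon$ makes at least $c\,\epsilon^{-2D/s-1/r}$ evaluations of $G$ on some input. This remains true if the error in \eqref{eq:acc} is measured in $L^1([0,1]^D)$.
\item[(iii)] Suppose that a randomized algorithm has expected $L^1([0,1]^D)$-error at most $\epsilon$ on every input with $\|u\|_{s,r}\leq1$. Then its worst-case expected number of evaluations of $G$ on these inputs is at least $c\,\epsilon^{-2D/s}$.
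\end{itemize}
In particular, under the lattice condition and for $s\geq2\nu r$, the deterministic complexity is of the exact order $\epsilon^{-2D/s-1/r}$, and Algorithm \ref{alg} attains it.
\end{thm}

\subsection{Discussion}

\subsubsection{Scope and limitations}

\emph{Rates.} If all derivatives of $u$ are bounded, Theorem \ref{thm:comp}(i) gives the cost $O(\epsilon^{-\delta})$ for every $\delta>0$. Under the lattice condition and for $r\geq s/(2\nu)$, the best exponent among all algorithms, randomized ones included, lies between $2D/s$ and $(2D+2\nu)/s$. We do not determine it within this interval. Without the lattice condition, a gap between $2D$ and $3D$ also remains.

\emph{Smoothness.} The high-order bounds require a smooth solution, as do the usual complexity estimates for regression methods \cite{GLTV}. Smooth data do not guarantee this. In the presence of kinks or free boundaries, we prove only Theorem \ref{thm:rough}. The hard instances in Theorem \ref{thm:comp} are first-order equations with nonconvex Lipschitz Hamiltonians. Convex, differentiable or uniformly parabolic problems may be cheaper.

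\emph{Dimension and domain.} The constants grow with $D$, $s$ and $r$, so the results concern fixed dimension. Periodicity serves only to make the number of nodes finite. We do not treat boundary conditions.

\subsubsection{Comparison to RAWBFST}

The quantity $f_n$ in Step 5 is a `regression anytime' update in the sense of \cite{BS}. The operators act in closed form on the polynomial of the cube containing $x$, and the residual is dropped. Our additional term $\M_n[v_n-\Pi_xv_n]$ restores the residual. In probabilistic terms, the regression polynomial is a control variate for a Markov chain approximation of the conditional expectation. Iterated control variates for semilinear equations were studied by Gobet and Labart \cite{GL}.

RAWBFST stores one polynomial per cell of width $\epsilon^{2/s}$. Under the lattice condition, we store function values at this resolution and fit polynomials on cubes of width $\epsilon^{1/s}$. Thus we prove the cost predicted in \cite{BS} for a different algorithm. We make no claim about the backward recursion proposed there.

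\subsubsection{Comparison to other high-order schemes}

Filtered schemes \cite{FO,BPR1} and truncated high-order interpolation \cite{War} secure convergence by staying close to a monotone scheme. For regular solutions, \cite[Theorem 3.1]{BPR1} gives high-order consistency, while its global error bound has order one. A recent convergence criterion for nonmonotone schemes is due to Basti and Camilli \cite{BC}. The published high-order error bounds known to us use additional structure. Strang's theorem \cite{Str} needs a differentiable nonlinearity. The second-order bounds of \cite{BPR2} are mainly one-dimensional and assume ellipticity or an uncontrolled diffusion. Smears and S\"uli \cite{SS} obtain arbitrary order under a Cordes condition.

The closest precursor of \eqref{eq:idea} is spectral viscosity \cite{Tad}, which damps only the high frequencies. Guermond \cite{Gue} uses a finite element analogue. Lepsky \cite{Lep} applied spectral viscosity to strictly convex Hamilton--Jacobi equations and proved convergence and formal spectral accuracy. In our scheme the correction is made inside the nonlinearity, separately for each linear operator. This is what allows a nondifferentiable $G$ and a controlled diffusion. The operators $\M^\alpha$ themselves are standard semi-Lagrangian differences \cite{CF,DJ}.

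Our lower bounds use the classical method of hidden bumps, see \cite{Nov} and, for dynamic programming, \cite{CT}. The additional device is to hide each bump in the gradient variable as well.

\section{Illustrations}\label{sec:ill}

We indicate how some standard problems fit Assumption \ref{ass}. No numerical experiments are reported.

\subsection{Hamilton--Jacobi, Isaacs and general equations}

Let $H(t,x,p)$ be $1$-Lipschitz in $p$. Take the $2D$ operators $\LL^{\pm d}=\pm\partial_{x_d}$, and put
\begin{equation}\label{eq:LF}
G(t,x,y,z)=H\Big(t,x,\big(\tfrac12(z^{d}-z^{-d})\big)_{d=1}^D\Big)+\frac12\sum_{d=1}^D(z^{d}+z^{-d}).
\end{equation}
This Lax--Friedrichs function is nondecreasing in $z$, and adding $a$ to all components of $z$ adds $Da$ to it. Hence \eqref{eq:G} holds with $\Lambda=D$, and \eqref{eq:pde} reads $\partial_tu=H(t,x,\nabla u)$.

For an Isaacs equation, $\alpha=(\alpha_1,\alpha_2)$ is a pair of controls, and $G$ is the $\inf$-$\sup$ of $z^\alpha$ plus a running reward.

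More generally, let $F(t,x,y,p,X)$ be Lipschitz in $(y,p,X)$ and nondecreasing in the symmetric matrix $X$. Take the operators $\pm\partial_{x_d}$ together with all second derivatives in unit directions. Let $J(p,X)\in\ell^\infty(A)$ be their values on a function with gradient $p$ and Hessian $X$. For large $\Lambda$, the increment of $F$ from $(p',X')$ to $(p,X)$ is at most $\Lambda\sup_\alpha(J^\alpha(p,X)-J^\alpha(p',X'))_+$. Therefore
$$
G(t,x,y,z)=\inf_{p,X}\Big\{F(t,x,y,p,X)+\Lambda\sup_\alpha\big(z^\alpha-J^\alpha(p,X)\big)_+\Big\}
$$
is finite, satisfies \eqref{eq:G}, and equals $F(t,x,y,p,X)$ at $z=J(p,X)$. Theorems \ref{thm:smooth} and \ref{thm:rough} thus cover $\partial_tu=F(t,x,u,\nabla u,\nabla^2u)$, although an evaluation of $G$ now involves an optimization.

\subsection{Uncertain volatility}

In the logarithm of the stock price, the equation of this model is
$$
\partial_tu=\max_{\sigma\in\{\sigma_l,\sigma_h\}}\tfrac12\sigma^2(\partial_x^2u-\partial_xu).
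$$
Here $A$ has two elements and the lattice condition holds, also for $\sigma_l=0$. For the call spread considered in \cite{BS}, the solution is not smooth, so only Theorem \ref{thm:rough} applies.

\subsection{A multidimensional BSDE}

The test problem from \cite{GLTV} which is used in \cite{BS} corresponds to
$$
\partial_tu=\tfrac12\tr\nabla^2u+\Big(u-\frac1D-\frac12\Big)\sum_{d}\partial_{x_d}u,\qquad u(t,x)=\big(1+e^{t-1-\sum_dx_d}\big)^{-1}.
$$
Truncating the two factors of the nonlinear term outside their ranges along $u$ makes this term Lipschitz. After the modification \eqref{eq:LF}, suitably scaled, Theorem \ref{thm:smooth} applies on the whole grid for all $s\geq4$ and $r\geq1$.

\section{Regression as a bounded perturbation of a monotone scheme}\label{sec:block}

All estimates in this section are uniform in $\alpha$ and $t$, which we suppress. We take $h_0\leq1$ so small that all nodes entering $\M v(x)$ lie in $\mathcal N_x$. This is possible because they are at distance $O(h^2)$ from $x$.

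\begin{lem}\label{lem:M}
There is a constant $C_0$ such that, at every node $x$,
\begin{equation}\label{eq:markov}
\M v(x)=\sum_{x'}\pi(x,x')\big(v(x')-v(x)\big),\qquad \pi\geq0,\qquad \sum_{x'}\pi(x,x')\leq C_0h^{-2\nu}.
\end{equation}
Moreover, for $\phi$ of class $C^\nu$ and $C^{2\nu}$ on $\mathcal N_x$, respectively,
\begin{align}
|\LL\phi(x)|+|\M\phi(x)|&\leq C\sum_{j=1}^{\nu}|\nabla^j\phi|_x,\label{eq:bounded}\\
|(\LL-\M)\phi(x)|&\leq C\sum_{j=2}^{2\nu}h^j\,|\nabla^j\phi|_x.\label{eq:consistent}
\end{align}
\end{lem}

\begin{proof}
Multilinear interpolation forms convex combinations of nodal values, which gives \eqref{eq:markov}. Its error at the points in question is at most $Ck^2|\nabla^2\phi|_x$.

The drift term of $\M\phi(x)$ is bounded by $C|\nabla\phi|_x$. By Taylor's formula, it differs from $b\cdot\nabla\phi(x)$ by at most $C(h^2+k^2h^{-2})|\nabla^2\phi|_x\leq Ch^2|\nabla^2\phi|_x$.

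Without interpolation, each second difference quotient is bounded by $C|\nabla^2\phi|_x$ and differs from $\frac12e_j^\top\nabla^2\phi(x)e_j$ by at most $Ch^4|\nabla^4\phi|_x$. If $\kappa=2$, the points $x\pm h^2e_j$ are nodes, so there is no interpolation error. If $\kappa=3$, this error contributes at most $Ck^2h^{-4}|\nabla^2\phi|_x=Ch^2|\nabla^2\phi|_x$. Since $\sum_ja_je_je_j^\top=\sigma\sigma^\top$, both estimates follow.
\end{proof}

\begin{lem}\label{lem:Pi}
The map $\Pi_x$ is linear and reproduces polynomials of degree less than $s$. For $0\leq j\leq s$,
\begin{equation}\label{eq:inverse}
|\nabla^j\Pi_xv|_x\leq Ch^{-j}|v|_x .
\end{equation}
If $\phi\in C^q(\mathcal N_x)$ with $1\leq q\leq s$, then for $0\leq j\leq q$,
\begin{equation}\label{eq:approx}
|\nabla^j(\Pi_x\phi-\phi)|_x\leq Ch^{q-j}|\nabla^q\phi|_x .
\end{equation}
\end{lem}

\begin{proof}
The design points in Step 2 are grid nodes because $s$ divides $m$, and they lie in $\mathcal N_x$. A polynomial of degree less than $s$ which vanishes on a tensor grid with $s$ points per axis is zero. Hence the least-squares fit is unique, linear, and exact on such polynomials.

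Rescale the cube containing $x$ to $[0,1)^D$. Then $\Pi_x$ becomes a fixed linear map between finite-dimensional spaces, and $\mathcal N_x$ is mapped into $[-1,2]^D$. This proves \eqref{eq:inverse}.

Let $P$ be the Taylor polynomial of $\phi$ at $x$ of degree $q-1$. Then $|\nabla^j(\phi-P)|_x\leq Ch^{q-j}|\nabla^q\phi|_x$. Now \eqref{eq:approx} follows from \eqref{eq:inverse} and the identity $\Pi_x\phi-\phi=\Pi_x(\phi-P)-(\phi-P)$.
\end{proof}

\begin{rem}
No other property of the regression is used below. One may therefore draw a bounded number of design points at random from the nodes of each cube, and redraw until they pass the singular value test of \cite{BS}. That test bounds the coefficients of the fit by a multiple of $|v|_x$, which is all that \eqref{eq:inverse} needs.
\end{rem}

The powers of $h$ in \eqref{eq:consistent} and \eqref{eq:inverse} cancel. This is the key to stability.

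\begin{lem}\label{lem:key}
For every grid function $v$ and every node $x$,
$$
\big|(\LL-\M)[\Pi_xv](x)\big|\leq C|v|_x,\qquad \big|\LL[\Pi_xv](x)\big|\leq Ch^{-\nu}|v|_x .
$$
In both bounds, $|v|_x$ may be replaced by $|v-v(x)|_x$.
\end{lem}

\begin{proof}
Insert \eqref{eq:inverse} into \eqref{eq:consistent} and \eqref{eq:bounded}. The last statement holds because $\Pi_x$ reproduces constants, and $\LL$ and $\M$ annihilate them.
\end{proof}

The function $G_n$ satisfies \eqref{eq:G} with the constant $\Lambda'=(r+1)\Lambda$. Choose $c_0\leq1$ such that $c_0\Lambda'(1+C_0)\leq1$, and assume from now on that $\Delta\leq c_0h^{2\nu}$.

\begin{lem}\label{lem:step}
Let $v,v'$ be bounded grid functions, $y,y'\in\R$ and $\rho,\rho'\in\ell^\infty(A)$. At every node $x$,
\begin{multline*}
\big|v(x)+\Delta G_n(x,y,\M_nv(x)+\rho)-v'(x)-\Delta G_n(x,y',\M_nv'(x)+\rho')\big|\\
\leq\|v-v'\|+\Lambda'\Delta\big(|y-y'|+\|\rho-\rho'\|\big).
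\end{multline*}
\end{lem}

\begin{proof}
Put $e=v-v'$. By \eqref{eq:markov}, $\M_n^\alpha e(x)\leq C_0h^{-2\nu}(\|e\|-e(x))$ for every $\alpha$, and the right-hand side is nonnegative. By \eqref{eq:G}, the expression inside the absolute value is at most
$$
e(x)+\Lambda'\Delta C_0h^{-2\nu}\big(\|e\|-e(x)\big)+\Lambda'\Delta\big(|y-y'|+\|\rho-\rho'\|\big).
$$
Since $\Lambda'\Delta C_0h^{-2\nu}\leq1$, the first two terms add up to at most $\|e\|$. Exchanging the roles of the primed and unprimed quantities completes the proof.
\end{proof}

\section{Proofs of the error bounds}\label{sec:upper}

All grid functions in Algorithm \ref{alg} are bounded, by induction on $n$. The last line of Step 5 can be written as
\begin{equation}\label{eq:scheme}
v_{n+1}=v_n+\Delta G_n(\cdot,y_n,\M_nv_n+\rho_n),\qquad \rho_n(x)=\LL_n[\Pi_xy_n](x)-\M_n[\Pi_xv_n](x).
\end{equation}
Both error bounds reduce to the following discrete Gronwall lemma.

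\begin{lem}\label{lem:gronwall}
Let $\eta\geq0$ and $C_1h^\nu\leq1/2$. Suppose that $a_n,b_n\geq0$ satisfy $a_0=b_0=0$ and, for $0\leq n<N$,
$$
a_{n+1}\leq a_n+C_1\Delta\,(a_n+h^{-\nu}b_n+\eta),\qquad b_{n+1}\leq C_1h^\nu\Big(\eta+\max_{j\leq n}(a_j+b_j)\Big).
$$
Then $\max_{n\leq N}(a_n+b_n)\leq C\eta$, where $C$ depends only on $C_1$.
\end{lem}

\begin{proof}
Let $a_n^*$ and $b_n^*$ be the running maxima. The second inequality gives $b_n^*\leq C_1h^\nu(\eta+a_n^*+b_n^*)$, and hence $b_n^*\leq2C_1h^\nu(\eta+a_n^*)$. The first then yields
$$
\eta+a^*_{n+1}\leq\big(1+C_1(1+2C_1)\Delta\big)(\eta+a_n^*).
$$
The claim follows because $N\Delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $M=\|u\|_{s,r}$.

\emph{Step 1: The shifted solution.} For $\tau\leq1$, define $U(\tau,x)=u((\tau_+)^{r+1},x)$. The first $r$ derivatives of $(\tau_+)^{r+1}$ vanish at zero. Therefore $U$ is $r$ times continuously differentiable in $\tau$, and $\partial_\tau^rU$ is Lipschitz in $\tau$ with constant $CM$. Write $U_n=U(n\Delta,\cdot)$ and $\dot U_n=\partial_\tau U(n\Delta,\cdot)$. Then $\dot U_n=0$ for $n\leq0$, and by \eqref{eq:pde},
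$$
\dot U_n=G_n(\cdot,U_n,\LL_nU_n),\qquad 0\leq n\leq N.
$$
The Adams--Bashforth rule is exact on the Taylor polynomial of $\partial_\tau U$ of degree $r-1$. Hence
\begin{equation}\label{eq:AB}
\Big\|U_{n+1}-U_n-\Delta\sum_{i=0}^{r-1}\beta_i\dot U_{n-i}\Big\|\leq CM\Delta^{r+1}.
\end{equation}
Put
$$
Z_n=\Delta\sum_{j=1}^{r-1}\gamma_j\dot U_{n-j},\qquad V_n=U_n-Z_n .
$$
Since $\sum_i\beta_i=1$, summation by parts gives
$$
Z_{n+1}-Z_n=-\Delta\sum_{i=1}^{r-1}\beta_i\sum_{j=1}^i(\dot U_{n+1-j}-\dot U_{n-j})=\Delta\sum_{i=0}^{r-1}\beta_i\dot U_{n-i}-\Delta\dot U_n .
$$
Thus \eqref{eq:AB} turns into an Euler step of the same form as \eqref{eq:scheme}:
\begin{equation}\label{eq:exact}
\big\|V_{n+1}-V_n-\Delta G_n(\cdot,U_n,\M_nV_n+\rho_n')\big\|\leq CM\Delta^{r+1},\qquad \rho'_n=\LL_nU_n-\M_nV_n .
\end{equation}
On the grid, we define the errors
$$
e_n=v_n-V_n,\qquad d_n=\Delta\sum_{j=1}^{r-1}\gamma_j(f_{n-j}-\dot U_{n-j}).
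$$
Then $y_n-U_n=e_n+d_n$ and $e_0=d_0=0$.

\emph{Step 2: The error in the shift.} We have
$$
z_n(x)-\LL_nU_n(x)=\LL_n[\Pi_x(e_n+d_n)](x)+\LL_n[\Pi_xU_n-U_n](x).
$$
By Lemma \ref{lem:key}, \eqref{eq:bounded}, \eqref{eq:approx} with $q=s$, and the Lipschitz continuity of $G_n$,
$$
\|f_n-\dot U_n\|\leq Ch^{-\nu}\big(\|e_n\|+\|d_n\|+Mh^s\big).
$$
As $\Delta\leq h^{2\nu}$, we obtain
\begin{equation}\label{eq:d}
\|d_{n+1}\|\leq Ch^\nu\Big(Mh^s+\max_{j\leq n}\big(\|e_j\|+\|d_j\|\big)\Big).
\end{equation}

\emph{Step 3: The error in the Euler step.} Substitute $y_n=U_n+e_n+d_n$ and $v_n=U_n-Z_n+e_n$ into the definition of $\rho_n$. At the node $x$, this gives
\begin{align*}
\rho_n-\rho_n'={}&(\LL_n-\M_n)[\Pi_xe_n]+\LL_n[\Pi_xd_n]\\
&+(\LL_n-\M_n)[\Pi_xU_n-U_n]+\M_n[\Pi_xZ_n-Z_n].
\end{align*}
By Lemma \ref{lem:key}, the first two terms are bounded by $C\|e_n\|$ and $Ch^{-\nu}\|d_n\|$. By \eqref{eq:consistent} and \eqref{eq:approx} with $q=s\geq2\nu$, the third is at most $C\sum_jh^jMh^{s-j}\leq CMh^s$. For the fourth, note that $\|\nabla^{s-\nu}Z_n\|\leq CM\Delta$. By \eqref{eq:bounded} and \eqref{eq:approx} with $q=s-\nu\geq\nu$, this term is at most $CM\Delta h^{s-2\nu}\leq CMh^s$.

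We now apply Lemma \ref{lem:step} to \eqref{eq:scheme} and \eqref{eq:exact}, and find
\begin{equation}\label{eq:e}
\|e_{n+1}\|\leq\|e_n\|+C\Delta\big(\|e_n\|+h^{-\nu}\|d_n\|+M(h^s+\Delta^r)\big).
\end{equation}

\emph{Step 4: Conclusion.} After decreasing $h_0$ if necessary, \eqref{eq:d} and \eqref{eq:e} allow us to use Lemma \ref{lem:gronwall} with $\eta=M(h^s+\Delta^r)$. This proves the first assertion. The second follows from \eqref{eq:inverse} and \eqref{eq:approx}, because
$$
\Pi_xy_N-U_N=\Pi_x(y_N-U_N)+(\Pi_xU_N-U_N). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Lemma \ref{lem:step}, applied with $v=w_n$ and $v'=0$, gives $\|w_{n+1}\|\leq(1+C\Delta)\|w_n\|+C\Delta$. Hence $\max_n\|w_n\|\leq C$. Put
$$
\eta=2\max_n\|w_n-u(t_n,\cdot)\|+\omega(h)+h^\nu .
$$
Then $|w_n-w_n(x)|_x\leq\eta$ at every node. This time, let $e_n=v_n-w_n$ and $d_n=y_n-v_n$, so that again $e_0=d_0=0$. At the node $x$,
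$$
\rho_n=(\LL_n-\M_n)[\Pi_x(w_n+e_n)]+\LL_n[\Pi_xd_n].
$$
By Lemma \ref{lem:key}, $\|\rho_n\|\leq C(\eta+\|e_n\|+h^{-\nu}\|d_n\|)$. Lemma \ref{lem:step}, applied to \eqref{eq:scheme} and \eqref{eq:mono}, yields
$$
\|e_{n+1}\|\leq\|e_n\|+C\Delta\big(\|e_n\|+h^{-\nu}\|d_n\|+\eta\big).
$$
Using Lemma \ref{lem:key} once more, together with $1\leq h^{-\nu}\eta$, we get
$$
\|f_n\|\leq C\big(1+\|y_n\|+\|z_n\|\big)\leq Ch^{-\nu}\big(\eta+\|e_n\|+\|d_n\|\big).
$$
Consequently, \eqref{eq:d} holds with $\eta$ in place of $Mh^s$. In that estimate the coefficient of $\|e_j\|+\|d_j\|$ does not depend on $\|g\|$ or $\|G(\cdot,\cdot,0,0)\|$, and these two norms can be absorbed into $\eta$. So Lemma \ref{lem:gronwall} applies with the same kind of $h_0$ as before, and gives $\max_n\|y_n-w_n\|\leq C\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(i)]
For periodic data, all grid functions are periodic, and there are $h^{-\kappa D}$ nodes per period. The design has a fixed size, and the least-squares operator is the same on each cube. One time step therefore costs $O(|A|)$ operations and two evaluations of $G$ per node. By Theorem \ref{thm:smooth}, accuracy $\epsilon$ is reached with $h$ of order $\epsilon^{1/s}$ and $\Delta$ of order $\min(\epsilon^{1/r},\epsilon^{2\nu/s})$. The total cost is $O(|A|\,h^{-\kappa D}\Delta^{-1})$.
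\end{proof}

\section{Proofs of the lower bounds}\label{sec:lower}

We use only inputs with $g=0$ and $G$ of the form \eqref{eq:LF}. Evaluations of $g$ then carry no information, and an evaluation of $G$ amounts to one evaluation of $H$ at a point $(t,x,p)$. By periodicity, we may assume that $x\in[0,1)^D$.

\subsection{Hidden solutions}

Let $h=1/m$ with $m\in\N$, and consider the $h^{-D}$ cubes $\Gamma_i\subset[0,1)^D$. Let $\Gamma_i'$ be the concentric cube of side $h/2$. For each $i$, choose
\begin{itemize}
\item a center $c_i\in\Gamma_i'$ and an amplitude $\mu_i\geq0$;
\item an infinitely differentiable function $a_i$ on $[0,1]$ with $a_i(0)=0$ and $0\leq a_i'\leq1/16$.
\end{itemize}
With $q=s+r+2$, we define
\begin{equation}\label{eq:bump}
u(t,x)=\mu_i\,h^s\Big(a_i(t)-\frac{|x-c_i|^2}{h^2}\Big)_+^{q},\qquad x\in\Gamma_i,
\end{equation}
and extend $u$ periodically. Each bump is supported within distance $h/4$ of its center, and hence in the closure of its cube. So $u$ is of class $C^{q-1}$. Set
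\begin{equation}\label{eq:H}
H(t,x,p)=\big(\partial_tu(t,x)-|p-\nabla u(t,x)|\big)_+ .
\end{equation}
This function is bounded, $1$-Lipschitz in $p$, and Lipschitz in $(t,x)$. Since $\partial_tu\geq0$, we have $\partial_tu=H(t,x,\nabla u)$ and $u(0,\cdot)=0$. Thus \eqref{eq:H} defines an input whose solution is $u$.

\begin{lem}\label{lem:bump}
Let $J=\lceil h^{-s/r}\rceil$, and suppose that $|a_i^{(j)}|\leq CJ^{j-1}$ for $1\leq j\leq r+1$. Then
\begin{equation}\label{eq:size}
\|u\|_{s,r}\leq C\max_i\mu_i,\qquad \int_{\Gamma_i}u(1,x)\,dx=c\,\mu_i\,h^{s+D}a_i(1)^{q+D/2}.
\end{equation}
For $x\in\Gamma_i$, put $\xi=(x-c_i)/h$ and $\Theta=q\mu_ih^s(a_i(t)-|\xi|^2)_+^{q-1}$. If $H(t,x,p)\neq0$, then
\begin{equation}\label{eq:tube}
a_i'(t)>0,\qquad\Theta>0,\qquad\Big|\xi+\frac{hp}{2\Theta}\Big|<h .
\end{equation}
\end{lem}

\begin{proof}
Spatial derivatives of $u$ and $\partial_tu$ of order $j\leq s$ are bounded by $C\mu_ih^{s-j}$. By the chain rule, time derivatives of order $1\leq j\leq r+1$ are bounded by $C\mu_ih^sJ^{j-1}\leq C\mu_ih^sJ^r\leq C\mu_i$. The integral is computed by scaling.

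Finally, $\partial_tu=\Theta a_i'$ and $\nabla u=-2\Theta\xi/h$. Hence $H\neq0$ means that $|p+2\Theta\xi/h|<\Theta a_i'$. This forces $\Theta>0$ and $a_i'>0$, and multiplication by $h/(2\Theta)$ gives \eqref{eq:tube}.
\end{proof}

In particular, an evaluation at $p=0$ detects a bump of width $h$ only within distance $h^2$ of its center, and only at times when the bump is growing.

\subsection{Deterministic algorithms}

\begin{proof}[Proof of Theorem \ref{thm:comp}(ii)]
Run the algorithm on $H=0$. The solution is zero, so the output must vanish almost everywhere. Suppose that this run makes $n\leq4^{-D-1}Jh^{-2D}$ evaluations. We construct a nonzero input which gives the same answers.

At least half of the cubes contain the $x$-component of at most $2nh^D$ evaluations. Call these cubes good. A fixed point lies within distance $h^2$ of a uniformly distributed point of $\Gamma_i'$ with probability at most $(2h^2)^D/(h/2)^D=(4h)^D$. Each good cube therefore has a center $c_i\in\Gamma_i'$ for which at most
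$$
2nh^D(4h)^D\leq J/2
$$
evaluations satisfy $x\in\Gamma_i$ and $|x-c_i|<h^2$.

Call an interval $[j/J,(j+1)/J)$, $0\leq j<J$, free for the cube $i$ if it contains the time of none of these evaluations. At least $J/2$ intervals are free. Fix a nonzero $\chi\in C_c^\infty((0,1))$ with $0\leq\chi\leq1/16$, and define $a_i$ by
$$
a_i'(t)=\sum_{j\text{ free}}\chi(Jt-j).
$$
Then $|a_i^{(j)}|\leq CJ^{j-1}$ and $a_i(1)\geq\frac12\int\chi$.

Put $\mu_i=\mu$ on the good cubes and $\mu_i=0$ on the others. Choose $\mu>0$ so small that $\|\partial_tu\|+\|\nabla u\|\leq|p|$ for each of the finitely many evaluations with $p\neq0$. By \eqref{eq:H}, $H$ vanishes at these evaluations. At an evaluation with $p=0$ in a good cube, either $|x-c_i|\geq h^2$ or $a_i'(t)=0$. Hence $H$ vanishes there as well, by \eqref{eq:tube}.

The algorithm thus receives the same answers as before and again returns zero. By \eqref{eq:size} and the accuracy requirement,
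$$
c\mu h^s\leq\|u(1,\cdot)\|_{L^1([0,1]^D)}\leq\epsilon\|u\|_{s,r}\leq C\epsilon\mu .
$$
Therefore $\epsilon\geq c_1h^s$ for a constant $c_1>0$. Now take $m$ to be the largest integer with $c_1m^{-s}>\epsilon$. For this choice, the assumption on $n$ must fail, and so
$$
n>4^{-D-1}m^{2D+s/r}\geq c\,\epsilon^{-2D/s-1/r}. \qedhere
$$
\end{proof}

\subsection{Randomized algorithms}

For part (iii), the amplitudes cannot be made arbitrarily small, so we must also control evaluations with $p\neq0$. Let $a_i(t)=t/16$ and $\mu_i=\mu_0\omega_i\lambda_i$. Here $\omega_i$ is uniform on $\{0,1\}$, $\lambda_i$ is uniform on $[1,2]$, and the center $c_i$ is uniform on $\Gamma_i'$. All these variables are independent. By \eqref{eq:size}, we can fix $\mu_0>0$, independently of $h$, such that $\|u\|_{s,r}\leq1$ for every realization.

\begin{lem}\label{lem:hit}
For every fixed $(t,x,p)$ with $x\in\Gamma_i$, we have $\mathbb P\big(H(t,x,p)\neq0\mid\omega_i=1\big)\leq Ch^D$.
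\end{lem}

\begin{proof}
The vector $\xi$ has a density bounded by $2^D$ and is independent of $\lambda=\lambda_i$. Write $\xi=(\varrho,\xi')$ in orthonormal coordinates whose first axis points in the direction of $-p$, or in any direction if $p=0$. With $a=a_i(t)$, \eqref{eq:tube} implies
$$
|\xi|^2<a,\qquad|\xi'|<h,\qquad\Big|\varrho-\frac R\lambda\Big|<h,\qquad\text{where }R=\frac{P}{(a-|\xi|^2)^{q-1}}
$$
and $P=h^{1-s}|p|/(2q\mu_0)\geq0$ is deterministic. In particular, $\varrho>-h$. The part of this event on which $\varrho\leq2h$ has probability at most $Ch^D$.

Suppose that $\varrho>2h$. Then $\varrho/2<R<3\varrho$, and $\lambda$ lies in an interval of length
$$
\frac R{\varrho-h}-\frac R{\varrho+h}\leq\frac{8h}\varrho .
$$
Fix $\xi'$ and put $\bar\varrho=(a-|\xi'|^2)^{1/2}$. The bounds on $R$ confine $\varrho$ to the set
$$
S=\big\{0<\varrho<\bar\varrho:\ P/3<\varrho(\bar\varrho^2-\varrho^2)^{q-1}<2P\big\}.
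$$
On $(0,\bar\varrho/2]$, the factor $(\bar\varrho^2-\varrho^2)^{q-1}$ varies by a ratio of at most $(4/3)^{q-1}$. So this part of $S$ lies in an interval whose endpoints have a ratio of at most $6(4/3)^{q-1}$. The rest of $S$ lies in $(\bar\varrho/2,\bar\varrho)$. Hence $\int_Sd\varrho/\varrho\leq C$. Integrating over $\lambda$, then over $\varrho$, and finally over $|\xi'|<h$ gives the bound $Ch\cdot h^{D-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}(iii)]
Suppose that the expected number of evaluations is at most $n$ on every input with $\|u\|_{s,r}\leq1$. Apply the algorithm to the random input above, independently of its internal randomness.

For each $i$, compare two runs, in which $\omega_i$ is set to $0$ and to $1$, respectively, and all other random variables are the same. Let $N_i$ be the number of evaluations with $x\in\Gamma_i$ in the first run. Since $\mathbb P(\omega_i=0)=1/2$, we have $\sum_i\mathbb E[N_i]\leq2n$.

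The first run is independent of $(c_i,\lambda_i)$. The two runs coincide unless the second Hamiltonian is nonzero at one of these $N_i$ evaluation points. By Lemma \ref{lem:hit} and a union bound, this has probability at most $Ch^D\,\mathbb E[N_i]$.

If the runs coincide, their $L^1(\Gamma_i)$-errors add up to at least $ch^{s+D}$, by \eqref{eq:size} and the triangle inequality. Averaging over $\omega_i$ and summing over $i$, we obtain
$$
\epsilon\geq\frac c2\,h^{s+D}\sum_i\big(1-Ch^D\,\mathbb E[N_i]\big)\geq\frac c2\,h^s\big(1-2Cnh^{2D}\big).
$$
Take the largest $m$ with $cm^{-s}\geq4\epsilon$. Then $2Cnh^{2D}\geq1/2$, which proves the assertion.
\end{proof}

\section{Outlook}

Three gaps remain in Theorem \ref{thm:comp}. For $r>s/(2\nu)$, the time step of our scheme is dictated by stability rather than accuracy, and we do not know whether this restriction is intrinsic. The exact gain from randomization is also unknown, although it cannot affect the term $2D/s$. Finally, diffusions which degenerate in arbitrary directions force us to use the finer mesh $h^3$, and the lower bound does not show that this is necessary.

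The stability argument needs only the inverse estimate \eqref{eq:inverse} and the reproduction of constants. It therefore applies to other linear regression bases with these properties. Extending it to bases that adapt to an unknown free boundary would be a route to high-order bounds for the nonsmooth value functions of option pricing.

\end{document}
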